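\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rounding}{Rounding Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\calP{\mathcal{P}}
\def\calO{\mathcal{O}}
\def\calV{\mathcal{V}}

\begin{document}
\title{Littlewood Polynomials, Sharp Thresholds, and the Symmetry Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_m$ be the set of lengths of polynomials that have coefficients $\pm1$ and are divisible by $(x-1)^m$. We prove a local--global principle for membership in $L_m$, and we find the sharp threshold for membership when the obstruction at one prime dominates. As a consequence, for all large $a$, the highest order of vanishing at $1$ for length $2^a$ is exactly $\lfloor a\log_32\rfloor+\lfloor(a-1)\log_32\rfloor$. We also find an asymptotic formula for the last gap in $L_m$. Finally, we show that the Symmetry Conjecture of Buhler, Golan, Pratt, and Wagon is false for every sufficiently large $m$. The main tool is a theorem that rounds real coefficients to $\pm1$ while preserving a congruence modulo a product of cyclotomic polynomials.
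\end{abstract}
\maketitle

\section{Introduction}

The sets
\[
\{1,3,9,10,12,13,14,16,17,20,21\},\qquad \{0,2,4,5,6,7,8,11,15,18,19\}
\]
split $\{0,1,\dots,21\}$ into halves whose sums, sums of squares, and sums of cubes differ by $41$, $21\cdot41$, and $391\cdot41$. So their first four moments agree modulo $41$. No splitting of this interval does as well if the reflection $i\mapsto21-i$ preserves or exchanges its two parts. We will see that such a congruence can be inflated to a splitting of a much longer interval in which many moments agree exactly, and that the lack of symmetry survives the inflation.

A splitting of $\{0,\dots,n-1\}$ into $A$ and $B$ corresponds to the Littlewood polynomial (LP) $\sum_{a\in A}x^a-\sum_{b\in B}x^b$ of length $n$. The first $m$ moments of $A$ and $B$ agree exactly when this polynomial is divisible by $(x-1)^m$. The bipartition is then called $m$-equipowerful, and its sign sequence is a word of a spectral-null code of order $m$. The basic problem is to describe
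\[
L_m=\{n:\text{some LP of length $n$ is divisible by }(x-1)^m\}.
\]
It has been studied by Boyd \cite{boyd1,boyd2}, Freiman and Litsyn \cite{FL}, Berend and Golan \cite{BG}, and Buhler, Golan, Pratt, and Wagon \cite{BGPW}. For a specific $m$, lengths have been excluded by examining how $A$ meets the residue classes modulo small primes, and examples have been found by computer search. We show that, outside a narrow window, constraints of this local kind decide the problem for every $m$.

Our two tools are (1) a way of approximating a real multiple of a cyclotomic product by an integer multiple, at many roots of unity at once, and (2) a rounding procedure that turns a solution of the linear programming relaxation into an LP. The rounding works even when the real coefficients are very close to $\pm1$. This is why we obtain exact constants, and the results on symmetry depend on those constants.

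Definitions are in \S2 and the results are stated in \S3. Section 4 collects the lemmas on cyclotomic products. The negative results are proved in \S5 and the positive ones in \S6. The last section lists some questions.

\section{Notation and Definitions}

We follow the terminology of \cite{BGPW}. Put $[n]=\{0,\dots,n-1\}$. A polynomial has \textit{order} $m$ if $(x-1)^m$ divides it, and \textit{exact order} $m$ if in addition $(x-1)^{m+1}$ does not. The set of LPs of length $n$ and order $m$ is $\calP(n,m)$, and $m^*(n)$ is the largest $m$ for which this set is nonempty. An LP $\sum a_ix^i$ of length $n$ is \textit{$\pm$symmetric} if $a_{n-1-i}=\pm a_i$ for all $i$; the two cases are called \textit{symmetric} and \textit{antisymmetric}.

The letters $p$ and $\ell$ denote primes, $q>1$ denotes a prime power, and $v_\ell(n)$ is the exponent of $\ell$ in $n$. We write $\Phi_d$ for the $d$th cyclotomic polynomial, $\phi(d)$ for its degree, and
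\[
J_n=1+x+\dots+x^{n-1},\qquad \Pi_K=(x-1)(x^2-1)\cdots(x^K-1).
\]
For a polynomial $R$, let $R^{[j]}=R^{(j)}/j!$, and let $\|R\|_\infty$ be the largest absolute value of a coefficient. A \textit{cyclotomic product} is a nonempty product of $\Phi_d$'s. It has \textit{size at most $D$} if its degree and the orders of its roots are at most $D$.

Let $\calO(n,m)$ be the set of integer polynomials of order $m$, of any degree, that are congruent to $J_n$ modulo $2$. It contains $\calP(n,m)$. If $n=2^vn'$ with $n'$ odd, then
\begin{equation}\label{mod2}
J_n\equiv(x-1)^{2^v-1}\prod_{d\mid n',\ d>1}\Phi_d^{2^v},\qquad \Phi_{2^{j+1}}\equiv(x-1)^{2^j}\pmod 2,
\end{equation}
and the $\Phi_d$ with $d$ odd are pairwise coprime modulo $2$. So $\calO(n,m)$ is nonempty exactly when $m<2^{v_2(n)}$. This condition is called \textit{Divisibility}, and the next two definitions assume it.

\begin{defn}
For odd $\ell$ let $\kappa_\ell=(\ell-1)\ell^{v_\ell(n)}$. Let $\kappa_2$ be the largest integer $\kappa\ge1$ such that
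\[
m+\sum_{j\ge0}2^j\left\lfloor\frac{\kappa-1}{2^j}\right\rfloor<2^{v_2(n)}.
\]
The \textit{obstruction at $\ell$} is $\beta_\ell=\ell^{m/\kappa_\ell}$, and $\beta=\beta(n,m)=\max_\ell\beta_\ell$.
\end{defn}

The function $y^{1/(y-1)}$ decreases from $2$ to $1$ on $y\ge2$, so the maximum exists and $\beta\le2^m$.

\begin{defn}
A prime $p$ is \textit{critical} if $\kappa_p=p-1$. This means that $p$ is odd and $p\nmid n$, or that $p=2$ and $m+1=2^{v_2(n)}$. For such $p$ put
\[
T_p=p\min_{F\in\calO(n,m)}\|F\bmod(x^p-1)\|_\infty,\qquad
\gamma_p=\max\Bigl(\beta_p^{1/p},\ \max_{\ell\ne p}\beta_\ell\Bigr).
\]
\end{defn}

The \textit{threshold} $T_p$ is found by a search whose size depends only on $p$ (Lemma~\ref{residues}). We will see that $\beta_p\le T_p\le p^2\beta_p$, that $T_2=2^m$, and that $T_3$ equals
\[
t_m=\begin{cases}3^{(m+1)/2}&\text{if $m$ is odd,}\\ 2\cdot3^{m/2}&\text{if $m$ is even.}\end{cases}
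\]

\begin{defn}
Let $k=\lceil 2m/\log n\rceil$. A \textit{local solution} for $(n,m)$ is a real polynomial $w$, of degree less than $n$ and order $m$, that for each prime power $q\le m$ is congruent modulo $(x^q-1)^k$ to some $F_q\in\calO(n,m)$.
\end{defn}

Thus integrality is required only of the first $k$ moments of $w$ on residue classes, one prime power at a time. Every element of $\calP(n,m)$ is a local solution.

\section{New Results}

The sets $L_m$ are known for $m\le8$ \cite{boyd1,boyd2,BG,BGPW}. For general $m$, Boyd \cite{boyd1} proved that $\min L_m\ge e^{(1+o(1))\sqrt m}$, whereas the product constructions in \cite{BG,BGPW} give lengths exponential in $m$. Freiman and Litsyn \cite{FL} proved that, for fixed $m$, every large enough $n$ satisfying Divisibility is in $L_m$, but they did not determine how large $n$ must be.

Our first theorem locates the point at which a critical prime stops being an obstruction. Throughout, $c$ is a sufficiently large absolute constant and $m\ge2$.

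\begin{thm}\label{sharp}
Assume Divisibility, and let $p\le m$ be critical. If $n\le T_p-p$, then $n\notin L_m$. If $n\ge T_p+m^c\gamma_p$, then there is an LP of length $n$ and exact order $m$.
\end{thm}

The two bounds are asymptotically equal whenever $\beta_p$ exceeds the other obstructions by more than any power of $m$. The next two theorems do not need a dominant prime.

\begin{thm}\label{general}
Assume Divisibility. If $n<\beta$, then $n\notin L_m$. If $n\ge m^c\beta$, then there is an LP of length $n$ and exact order $m$.
\end{thm}

Replacing $n$ by a multiple cannot increase $\beta$. So if $n$ satisfies Divisibility and $n\ge\beta$, then $jn\in L_m$ for every integer $j\ge m^c$. In this sense all of $L_m$, down to its least element, is determined to within a polynomial factor.

\begin{thm}[Local--global principle]\label{hasse}
Let $\varepsilon>0$ and $n\ge n_0(\varepsilon)$. If $n\in L_m$, there is a local solution with $\|w\|_\infty\le1$. Conversely, if there is a local solution with $\|w\|_\infty\le1-n^{-1+\varepsilon}$, then $n\in L_m$.
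\end{thm}

The Thue--Morse polynomial shows that $m^*(2^a)\ge a$, and Stong found that $m^*(2^{51})\ge52$ \cite[Thm.~7.1]{BGPW}. We can give the exact value.

\begin{cor}\label{powers}
For all sufficiently large $a$,
\[
m^*(2^a)=\lfloor a\log_32\rfloor+\lfloor(a-1)\log_32\rfloor.
\]
\end{cor}

We can also say where the Freiman--Litsyn range begins. Let $g_m$ be the largest $n$ that satisfies Divisibility and is not in $L_m$.

\begin{cor}\label{gap}
If $m+1$ is not a power of $2$, then $g_m=t_m+O(m^c5^{m/4})$. If $m+1$ is a power of $2$, then $g_m=2^m+O(m^c3^{m/2})$.
\end{cor}

Table~\ref{gaps} compares the main terms with the data in \cite{BGPW}. The two cases account for the unusually late gap at $m=7$.

\begin{table}[ht]
$\begin{array}{|c|c|c|c|c|c|}\hline
m&4&5&6&7&8\\ \hline
g_m&8&24&56&184&176\\ \hline
\text{main term}&18&27&54&128&162\\ \hline
\end{array}$
\vspace*{0.1in}
\caption{The last gap in $L_m$.}\label{gaps}
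\end{table}

The Symmetry Conjecture \cite[\S7]{BGPW} asserts that a nonempty $\calP(n,m)$ always contains a $(-1)^m$ symmetric LP. In \cite[\S6]{BGPW} it is stated under the hypothesis that some LP of length $n$ has exact order $m$. It is proved there for $m\le8$. Both forms are false, and so is the weaker form that allows either kind of symmetry.

\begin{thm}\label{symmetry}
Let $m$ be sufficiently large.
\begin{enumerate}
\item There is an $n$ such that some LP of length $n$ has exact order $m$, but $\calP(n,m)$ has no $(-1)^m$ symmetric element.
\item If $m\equiv4\pmod{40}$, then $n$ can be chosen so that $\calP(n,m)$ has neither a symmetric nor an antisymmetric element.
\end{enumerate}
\end{thm}

In case (2), the LPs of the highest order $m^*(n)$ also have no symmetry.

\section{Basic Theorems}

We start with the quantity that underlies Boyd's bounds. Suppose that $\Phi_d$ divides $R\in\Z[x]\setminus\{0\}$ exactly $j$ times. The \textit{weight} $W_d(R)$ is the geometric mean of $|R^{[j]}(\zeta)|$ over the primitive $d$th roots of unity $\zeta$. The weight is multiplicative in $R$. It is at least $1$, because $R^{[j]}(\zeta)$ is a nonzero algebraic integer. So the weight of a divisor of $R$ is at most that of $R$; for example, $W_d(\Phi_d)\le W_d(x^d-1)=d$.

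For $d\ne e$, the formula for the resultant of two cyclotomic polynomials \cite{apostol} says that
\begin{equation}\label{res}
W_d(\Phi_e)=\ell^{\phi(\min(d,e))/\phi(d)}\quad\text{if $d/e$ or $e/d$ is a power of a prime $\ell$,}
\end{equation}
and that $W_d(\Phi_e)=1$ otherwise.

\begin{lemma}\label{weights}
Let $P=(x-1)^{m'}\prod_{q\le m}\Phi_q^{k_q}$, where $m'\le m+1$ and $0\le k_q\le k$. Suppose that
\begin{equation}\label{monotone}
k_q\le k_{q'}\quad\text{and}\quad k_{q'}\phi(q')\le(k_q+1)\phi(q)
\end{equation}
whenever $q'<q\le m$ are powers of the same prime. Then:
\begin{enumerate}
\item $W_1(P)\le4^{mk}$.
\item $W_q(P)\le2m^{2k_q+1}\ell^{m/\phi(q)}$ if $q\le m$ is a power of $\ell$.
\item $W_d(P)\le2m^24^k$ for all other $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{res} and $\ell^{1/(\ell-1)}\le2$. For (1), $W_1(P)\le\operatorname{lcm}(1,\dots,m)^k\le4^{mk}$.

For (2), the power of $x-1$ contributes at most $2\ell^{m/\phi(q)}$, and $\Phi_q^{k_q}$ contributes at most $m^{k_q}$. By \eqref{monotone}, each other power of $\ell$ up to $m$ contributes at most $\ell^{k_q+1}$. There are at most $\log_\ell m$ of these.

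For (3), suppose first that $d>m$ is a power of $\ell$. The factors $\Phi_q^{k_q}$ together contribute at most $\ell^{k(d/\ell)/\phi(d)}\le2^k$. The power of $x-1$ contributes at most $2m^2$, because $\ell^{m/\phi(d)}$ is at most $\ell^2$ when $\ell\le m$ and at most $m+1$ when $\ell>m$. If $d>1$ is not a prime power, then $W_d(P)=1$ unless $d=qq'$ for two coprime prime powers. In that case only $q$ and $q'$ contribute, and each contributes at most $2^k$.
\end{proof}

Next we need to measure residue classes of real polynomials. Fix $n$, and let $Q$ be a cyclotomic product of size at most $E\le n$. A \textit{test pair} is a root $\zeta$ of $Q$ together with a complex polynomial $g$, of degree less than the multiplicity of $\zeta$, such that $|g(y)|\le1$ for $0\le y\le n$. For $R=\sum r_ix^i$ define the seminorm
\[
\|R\|_Q=\max_{(\zeta,g)}\Bigl|\sum_ir_i\zeta^ig(i)\Bigr|.
\]
Clearly $\|x^i\|_Q\le1$ for $i\in[n]$. Markov's inequality gives $|g^{(j)}(y)|\le(2E^2/n)^j$ for $0\le y\le n$, and the same bound follows for the $j$th forward difference of $g$ at $0$. Expanding $g(i)$ in terms of the $\binom ij$, we get
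\begin{equation}\label{taylor}
\Bigl|\sum_ir_i\zeta^ig(i)\Bigr|\le\sum_{j\le\deg g}|R^{[j]}(\zeta)|\,(2E^2/n)^j.
\end{equation}
In particular, $\|R\|_Q$ depends only on $R$ modulo $Q$. A class of small norm has a representative with tiny coefficients.

\begin{lemma}\label{spread}
Let $X\subset[n]$, and suppose that $n\ge100E^5(1+|X|)$. Then every $R\in\R[x]$ is congruent modulo $Q$ to a real polynomial supported on $[n]\setminus X$ whose coefficients have absolute value at most $12E^3\|R\|_Q/n$.
\end{lemma}

\begin{proof}
A linear functional on $\R[x]/Q$ has the form $R\mapsto\sum r_i\lambda(i)$, where $\lambda(i)=\sum_\zeta\zeta^ig_\zeta(i)$ and $\deg g_\zeta$ is less than the multiplicity of the root $\zeta$. Scale a nonzero functional so that the maximum of $|g_\zeta(y)|$, over all $\zeta$ and $0\le y\le n$, is $1$. Then $|\sum r_i\lambda(i)|\le E\|R\|_Q$. By the separating hyperplane theorem, it is enough to show that
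\[
\sum_{i\in[n]\setminus X}|\lambda(i)|\ge\frac n{12E^2}.
\]

Say the maximum is $|g_\xi(y_0)|$. Take a set $I\subset[n]$ of $\lfloor n/(4E^2)\rfloor$ consecutive integers, all within $n/(4E^2)$ of $y_0$. By Markov's inequality, $|g_\xi(i)-g_\xi(y_0)|\le1/2$ on $I$, and each $g_\zeta$ has variation at most $1/2$ on $I$. If $\zeta\ne\xi$, the partial sums of $(\zeta/\xi)^i$ are bounded by $E^2$, so partial summation gives $|\sum_{i\in I}(\zeta/\xi)^ig_\zeta(i)|\le2E^2$. Hence $|\sum_{i\in I}\xi^{-i}\lambda(i)|\ge|I|/2-2E^3$. Since $|\lambda|\le E$ on $[n]$, the sum to be estimated is at least
\[
\frac n{8E^2}-\frac12-2E^3-E|X|\ge\Bigl(\frac18-\frac3{100}\Bigr)\frac n{E^2}\ge\frac n{12E^2}.\qedhere
\]
\end{proof}

The following lemma is the first of our two tools. Its proof is the nearest-plane method \cite{babai}, applied along the chain of ideals $(\Pi_K)$ that defines Habiro's ring \cite{habiro}. Treating the Taylor coefficients in this particular order keeps the losses small.

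\begin{lemma}\label{nearest}
Let $P=\prod\Phi_d^{k_d}$, let $G\in P\,\R[x]$, and let $K\ge1$. There is a $Z\in P\,\Z[x]$ such that
\[
|(G-Z)^{[j]}(\zeta)|\le W_d(P)K^{4j+4}
\]
whenever $\zeta$ is a primitive $d$th root of unity and $j<k_d+\lfloor K/d\rfloor$.
\end{lemma}

\begin{proof}
Let $\alpha\in\Z[\zeta]$ be nonzero, and let $W$ be the geometric mean of the absolute values of its conjugates. The discriminant of $\Z[\zeta]$ divides $d^{\phi(d)}$. So by Minkowski's theorem, the ideal $(\alpha)$ contains an $\alpha'\ne0$ whose conjugates all have absolute value at most $\sqrt d\,W$. The elements $\alpha'\zeta^t$, $0\le t<\phi(d)$, form a real basis of $\R[x]/\Phi_d$. Rounding coordinates shows that any element of that space is within $d^2W$ of an element of $(\alpha)$, simultaneously at all primitive $d$th roots.

Now list the irreducible factors of $\Pi_K$, first those of $x-1$, then those of $x^2-1$, and so on. We adjust $G$ once for each factor. Consider the factor $\Phi_d$ of $x^a-1$, where $a=(i+1)d$, and let $Q$ be the product of the earlier factors. Then $PQ$ vanishes at $\zeta$ to order exactly $j=k_d+i$. Since $\prod_{0<b<d}|\zeta^b-1|=d$, we have
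\[
W_d(Q)\le W_d(\Pi_a)=d^{2i+2}(i+1)!\le K^{2i+2}.
\]

Subtracting $PQA$, with $A\in\Z[x]$, changes the $j$th Taylor coefficient at $\zeta$ by $\alpha A(\zeta)$, where $\alpha=(PQ)^{[j]}(\zeta)$. It does not change any coefficient treated earlier. By the first paragraph we can make the new coefficient at most $d^2W_d(P)K^{2i+2}\le W_d(P)K^{4j+4}$ in absolute value, at every primitive $d$th root. This handles all $j\ge k_d$ in the stated range, and the coefficients with $j<k_d$ are zero.
\end{proof}

Finally, we need a supply of multiples of $P$ with few terms. The starting point is the classical pigeonhole argument (see \cite{BEK}).

\begin{lemma}\label{short}
Let $P$ be a cyclotomic product of size at most $D$, where $D\ge2$ is an integer. Put $N=D^{14}$, $K=N^2$, $C=\Pi_K$, and $\Delta=\deg C$. There is a polynomial $U$ of degree less than $N$, with coefficients $0,\pm1$ and $U(0)=1$, that has the following properties.
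\begin{enumerate}
\item $P$ divides every polynomial of the form $x^aU(x^b)$, with $a,b\in\Z$ and $b\ne0$. We call these \emph{short multiples}.
\item For each $s\in[n]$, the polynomial $x^s-(x^s\bmod C)$ is a real linear combination of at most $\Delta(\Delta+1)\lceil\log_2n\rceil$ short multiples of degree less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a subset of $[N]$, record the sum of the $j$th powers of its elements in each residue class modulo $d$, for all $d\ge1$ and $j\ge0$ with $d(j+1)\le D^2$. This is a list of at most $D^4$ integers between $0$ and $N^{D^2}$. There are at most $N^{2D^6}<2^N$ such lists, so two subsets have the same list. The difference of their generating polynomials is divisible by $\Pi_{D^2}$. Divide it by its lowest term to get $U$. Since $P\mid\Pi_{D^2}$, and $\Pi_{D^2}(x)\mid\Pi_{D^2}(x^b)$ in $\Z[x,x^{-1}]$, we have (1).

If $\alpha$ is a common root of $U(x),U(x^2),\dots,U(x^N)$, then $\alpha\ne0$ and two of $\alpha,\dots,\alpha^N$ coincide. So $\alpha$ is a root of unity of order less than $N$, and its multiplicity in $U$ is less than $N$. The greatest common divisor of these polynomials therefore divides $C$, and we can write $C=\sum_{b=1}^NA_b(x)U(x^b)$ in $\R[x]$. We may reduce $A_2,\dots,A_N$ modulo $U$, adjusting $A_1$. Since $N+N^2\le\Delta$, every summand then has degree at most $\Delta$. So $C$ is a combination of at most $\Delta+1$ short multiples of degree at most $\Delta$. It follows that any $x^aC(x^{2^h})$ of degree less than $n$ is a combination of at most $\Delta+1$ short multiples of degree less than $n$.

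Say that a polynomial is at level $h$ if its exponents are at most $s$, less than $2^h\Delta$, and congruent to $s$ modulo $2^h$. The monomial $x^s$ is at level $\lceil\log_2n\rceil$. Dividing a polynomial at level $h+1$ by $C(x^{2^h})$ gives a quotient with at most $\Delta$ terms and a remainder at level $h$. Since $C$ divides $C(x^{2^h})$, the remainder reached at level $0$ is $x^s\bmod C$. This proves (2).
\end{proof}

\section{Nonexistence of Equipowerful Bipartitions}

We first prove the negative halves of Theorems~\ref{sharp} and~\ref{general}. The norm argument is Boyd's \cite{boyd1}, and the case $\kappa_2=1$ is in \cite{BG}.

\begin{prop}\label{necessary}
If $n\in L_m$, then $n\ge\beta$, and $n>T_p-p$ for every critical $p$.
\end{prop}

\begin{proof}
Let $f\in\calP(n,m)$. Let $q$ be a power of $\ell$, and let $e_q$ be the multiplicity of $\Phi_q$ in $f$. Since $|f^{[j]}|\le n^{j+1}$ on the unit circle,
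\[
\ell^{m/\phi(q)}=W_q\bigl((x-1)^m\bigr)\le W_q(f)\le n^{e_q+1}.
\]
If $\ell$ is odd and $q=\ell^{v_\ell(n)+1}$, then $e_q=0$ by \eqref{mod2}, and so $\beta_\ell\le n$.

Suppose that $n<\beta_2$. Then $(e_q+1)\phi(q)>\kappa_2$ for every power $q$ of $2$, so $e_q\ge\lfloor\kappa_2/\phi(q)\rfloor$. Modulo $2$, the multiplicity of $x-1$ in $f$ is then at least $m+\sum_j2^j\lfloor\kappa_2/2^j\rfloor$. By the maximality of $\kappa_2$ this is at least $2^{v_2(n)}$, contrary to \eqref{mod2}.

Finally, $T_p\le p\|f\bmod(x^p-1)\|_\infty\le p\lceil n/p\rceil<n+p$.
\end{proof}

The next lemma computes $T_p$. The necessity of its conditions is due to Berend and Golan \cite{BG}.

\begin{lemma}\label{residues}
Assume Divisibility. Let $p$ be odd, and write $m=s(p-1)+r$ with $1\le r\le p-1$. The remainders modulo $x^p-1$ of the elements of $\calO(n,m)$ are exactly the polynomials $p^su$, where $u\in\Z[x]$ has degree less than $p$ and
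\[
u(1)=0,\qquad (x-1)^r\mid u\ \text{ in }\F_p[x],\qquad u\equiv J_n\pmod{2,\ x^p-1}.
\]
\end{lemma}

\begin{proof}
Work in $\Z[x]/(x^p-1)$, and let $\zeta$ be a primitive $p$th root of unity. For $j\ge1$, evaluation at $\zeta$ maps the ideal $(x-1)^j$ bijectively onto the ideal $(\zeta-1)^j$. Now $(\zeta-1)^{p-1}=(p)$ and $\Z[\zeta]/(\zeta-1)^r=\F_p[x]/(x-1)^r$. So the ideal $(x-1)^m$ consists of the $p^su$ that satisfy the first two conditions. The third condition is plainly necessary.

Conversely, suppose that all three hold, and take $F_0\in\calO(n,m)$. Then $p^su-F_0$ is twice some element $A$, with $A(1)=0$. As $p$ is odd, $A(\zeta)\in(\zeta-1)^m$. So $A$ has a representative of order $m$, and then $F_0+2A\in\calO(n,m)$.
\end{proof}

If $p\nmid n$, the third condition makes a positive even number of the coefficients of $u$ odd. We can satisfy all the conditions with coefficients $0,\pm p$, so
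\[
\beta_p\le p^{s+1}\le T_p\le p^{s+2}\le p^2\beta_p.
\]
For $p=3$, the best coefficients are a permutation of $(1,-1,0)$ when $r=1$. When $r=2$ they must all be congruent modulo $3$, and the best are a permutation of $(1,1,-2)$. This gives $T_3=t_m$. If $2$ is critical, then any $F\in\calO(n,m)$ is $(x-1)^mG$ with $G(-1)$ odd. Adding an even constant to $G$ makes $G(-1)=1$, so $T_2=2^m=\beta_2$.

Just above the threshold $p^{s+1}$ there are very few choices for $u$. Call an LP $u$ of length less than $p$ a \textit{$(p,r)$-pattern} if $u(1)=0$ and $(x-1)^r$ divides $u$ in $\F_p[x]$. Equivalently, the two parts of its bipartition have the same size, and their first $r$ moments agree modulo $p$.

\begin{lemma}\label{descent}
With $p,s,r$ as in Lemma~\ref{residues}, let $h$ be even with $0<h<p$. Suppose that $n\equiv h\pmod{2p}$ and $n\le2p^{s+1}-p$. If $\calP(n,m)$ has a $\pm$symmetric element, then there is a $\pm$symmetric $(p,r)$-pattern of length $h$, with the same sign.
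\end{lemma}

\begin{proof}
Let $p^su$ be the remainder of that element modulo $x^p-1$. Since $\lceil n/p\rceil<2p^s$, we have $\|u\|_\infty\le1$. Since $u\equiv J_h\pmod2$, it is an LP of length $h$, and hence a pattern. The reflection $i\mapsto n-1-i$ induces $j\mapsto h-1-j$ modulo $p$, so $u$ inherits the symmetry.
\end{proof}

We now give two situations in which patterns exist but those with a given symmetry do not. The first is a R\'edei-type argument. A stronger degree bound is due to Bir\'o \cite{biro}, but the case we need has a short proof.

\begin{lemma}\label{legendre}
If $(p-1)/3<r\le(p-1)/2$, then the $(p,r)$-patterns of length $p-1$ are exactly $\pm\sum_{j=0}^{p-2}\bigl(\frac{j+1}p\bigr)x^j$. They are $(-1)^{(p-1)/2}$ symmetric.
\end{lemma}

\begin{proof}
Given an LP $\sum u_jx^j$ of length $p-1$, let $A\in\F_p[y]$ have degree less than $p$, with $A(0)=0$ and $A(j+1)=u_j$. For $0\le t<p-1$, the sum $\sum_{y\in\F_p}A(y)y^t$ is minus the coefficient of $y^{p-1-t}$. So the LP is a pattern exactly when $\deg A\le p-1-r$. This holds for $A=\pm y^{(p-1)/2}$.

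Conversely, a pattern has $\deg A<2(p-1)/3$. Write $A^2-1=(y^{p-1}-1)V$, so that $V(0)=1$ and $yA^2=y^pV+y(1-V)$. Then $A$ divides
\[
(yA^2)'V-yA^2V'=V-V^2-yV'.
\]
If $V$ is not constant, this gives $\deg A\le2\deg V=4\deg A-2(p-1)$, a contradiction. So $V=1$ and $A=\pm y^{(p-1)/2}$.
\end{proof}

\begin{lemma}\label{fortyone}
There is a $(41,4)$-pattern of length $22$, but none is symmetric or antisymmetric.
\end{lemma}

\begin{proof}
The example in \S1 is a pattern. A symmetric LP $u$ of length $22$ has $u(1)\equiv2\pmod4$, so it is not one.

Suppose that an antisymmetric pattern has coefficient $\epsilon_i$ at $x^{11+i}$, for $0\le i\le10$. Taking moments about the midpoint gives
\[
\sum\epsilon_i(2i+1)\equiv\sum\epsilon_i(2i+1)^3\equiv0\pmod{41}.
\]
The first sum is odd and has absolute value at most $121$. After a change of sign it equals $41$, so the set $I=\{i:\epsilon_i=-1\}$ has $\sum_{i\in I}(2i+1)=40$.

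Put $b_i=\bigl((2i+1)^3-(2i+1)\bigr)/24$. These numbers add up to $1210$, so $\sum_{i\in I}b_i\equiv605\equiv31\pmod{41}$. Modulo $41$, the values $b_0,\dots,b_{10}$ are
\[
0,\ 1,\ 5,\ 14,\ 30,\ 14,\ 9,\ 17,\ 40,\ 39,\ 16.
\]
The set $I$ must have two elements with sum $19$, four with sum $18$, or six with sum $17$. Table~\ref{check} lists all $26$ possibilities, and $31$ does not occur.
\end{proof}

\begin{table}[ht]
$\begin{array}{|lr|lr|lr|lr|}\hline
\mathrm{9A}&14&0279&20&0468&38&2367&4\\
\mathrm{017A}&34&0369&21&1278&22&2457&25\\
\mathrm{026A}&30&0459&1&1368&23&3456&26\\
\mathrm{035A}&3&1269&13&1458&3&012347&26\\
\mathrm{125A}&36&1359&27&2358&32&012356&2\\
\mathrm{134A}&20&2349&6&0567&40&&\\
0189&39&0378&30&1467&16&&\\ \hline
\end{array}$
\vspace*{0.1in}
\caption{The sets $I$ (with $\mathrm A=10$) and the sums $\sum_{i\in I}b_i$ modulo $41$.}\label{check}
\end{table}

\section{Existence of Equipowerful Bipartitions}

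All of our positive results come from the following theorem. The general plan, which combines a fractional solution, an integral solution, and a reserve of absorbers, is familiar from the existence theory of designs \cite{keevash}. For a Fourier approach to similar problems, see \cite{KLP}.

\begin{rounding}
There is an absolute constant $c_0$ with the following property. Let $D\ge\max(2,\log n)$ be an integer, let $H\ge1$, and let $P=\prod\Phi_d^{k_d}$ be a cyclotomic product of size at most $D$. Let $F\in\Z[x]$ satisfy $F\equiv J_n\pmod2$, and let $w\in\R[x]$ have degree less than $n$. Suppose that
\begin{enumerate}
\item[(i)] $W_d(P)\le H(n/D^{c_0})^{k_d}$ for every $d\ge1$;
\item[(ii)] $\|F-w\|_P\le H$;
\item[(iii)] $\|w\|_\infty\le1-HD^{c_0}/n$.
\end{enumerate}
Then some LP of length $n$ is congruent to $F$ modulo $P$.
\end{rounding}

\begin{proof}
Take $N,K,C,\Delta,U$ from Lemma~\ref{short}. Then $P\mid C$, and $C$ has size at most $\Delta$. Below, the exponents in $D^{O(1)}$ are absolute and do not depend on $c_0$. We take $c_0$ large compared with all of them. Note that (iii) implies $n\ge D^{c_0}$.

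\smallskip\noindent\textit{Step 1: choosing where the errors will go.}
Choose $S_0\subset[n]$ with $|S_0|=\Delta$ so that the monomials $x^s$, $s\in S_0$, have the largest possible absolute determinant in $\R[x]/C$. By Cramer's rule, every $x^i$ with $i\in[n]$ is congruent modulo $C$ to a combination of these monomials with coefficients in $[-1,1]$. By Lemma~\ref{short}(2), there is a set $\calV$ of $D^{O(1)}$ short multiples, of degree less than $n$, whose real span contains $x^s-(x^s\bmod C)$ for all $s\in S_0$. Let $S\subset[n]$ be the union of $S_0$ and the supports of the elements of $\calV$, and put $B=\Delta+|\calV|$. Both $|S|$ and $B$ are $D^{O(1)}$.

\smallskip\noindent\textit{Step 2: reserving switches.}
A \textit{switch for $s$} is a polynomial $x^s-x^sU(x^b)$, $b\ne0$, supported on $[n]$. It has fewer than $N$ terms, its nonzero coefficients are $\pm1$, and it is congruent to $x^s$ modulo $P$. We choose $2B$ switches for each $s\in S$, all with pairwise disjoint supports.

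This can be done greedily, with $b>0$ if $s<n/2$ and $b<0$ otherwise. At any stage at most $2B|S|N$ positions have been used, and each excludes at most $N$ values of $b$. So some permitted $b$ has $|b|\le2B|S|N^2+1$. Then $|b|N<n/2$, and the support lies in $[n]$.

For each $s$, give $B$ of its switches the sign $+$ and the other $B$ the sign $-$. Let $\Gamma$ be the signed sum of all the switches, and let $X$ be its support. Then $|X|=D^{O(1)}$, and $\Gamma$ has coefficients $\pm1$ on $X$.

\smallskip\noindent\textit{Step 3: passing from $P$ to $C$.}
By (ii) and Lemma~\ref{spread}, there is a real $w_1\equiv F\pmod P$, of degree less than $n$, with $\|w_1-w\|_\infty\le12D^3H/n$. In particular $\|w_1\|_\infty\le1$. Apply Lemma~\ref{nearest} to $G=(F-w_1)/2$, and put $F_1=F-2Z$. Since $P$ divides $G-Z$, inequality \eqref{taylor} and (i) give
\[
\|F_1-w_1\|_C\le2\max_d\,W_d(P)\sum_{j\ge k_d}K^{4j+4}(2\Delta^2/n)^j\le4K^4H.
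\]
Here we used $4\Delta^2K^4\le D^{c_0}\le n$.

Now replace the coefficients of $w_1$ on $X$ by those of $\Gamma$. This increases the norm just estimated by at most $2|X|$. By Lemma~\ref{spread}, we can make the result congruent to $F_1$ modulo $C$ by changing the coefficients in $[n]\setminus X$, each by at most $12\Delta^3(4K^4H+2|X|)/n$. By (iii), all coefficients stay in $[-1,1]$.

\smallskip\noindent\textit{Step 4: moving to a vertex.}
Consider the real polynomials of degree less than $n$ that have coefficients in $[-1,1]$, agree with $\Gamma$ on $X$, and are congruent to $F_1$ modulo $C$. By Step 3 they form a nonempty polytope. Any $\Delta+1$ monomials are dependent modulo $C$, so at a vertex all but at most $\Delta$ coefficients are $\pm1$ (as in \cite{BF}). Write a vertex as $f_0+2\eta$, where $f_0$ is an LP of length $n$ that agrees with $\Gamma$ on $X$, and the absolute values of the coefficients of $\eta$ add up to at most $\Delta$. By the choice of $S_0$, we have $\eta\equiv\eta'\pmod C$ for some $\eta'$ supported on $S_0$ with $\|\eta'\|_\infty\le\Delta$.

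\smallskip\noindent\textit{Step 5: using the switches.}
The polynomial $(F_1-f_0)/2$ has integer coefficients, and so does its remainder $R_0$ modulo the monic polynomial $C$. But $R_0$ is also the remainder of $\eta'$. Hence $R_0=\eta'+\sum_{v\in\calV}a_vv$ for some real $a_v$. Put
\[
R=R_0-\sum_{v\in\calV}\lfloor a_v\rfloor v=\eta'+\sum_{v\in\calV}\bigl(a_v-\lfloor a_v\rfloor\bigr)v.
\]
The first expression shows that $R\in\Z[x]$ and $F\equiv f_0+2R\pmod P$. The second shows that $R=\sum_{s\in S}r_sx^s$ with $|r_s|\le B$.

Reversing the sign of a switch for $s$ turns $f_0$ into another LP, and adds $2x^s$ or $-2x^s$ modulo $P$. For each $s\in S$, reverse $|r_s|$ switches whose sign is opposite to that of $r_s$. The resulting LP is congruent to $F$ modulo $P$.
\end{proof}

We will always apply the theorem with
\[
k=\lceil2m/\log n\rceil,\qquad D=\lceil\log n\rceil^6,\qquad Y=n/(m^2D^{c_0}),
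\]
and with $P$ as in Lemma~\ref{weights}. Suppose that $\ell^{m/(\ell-1)}\le\gamma\le n$ for some prime $\ell\le3\log n$. Then $m/\log n\le3\log\gamma/\log\log n$. So, as $n\to\infty$,
\begin{equation}\label{sizes}
m\le\log^2n,\qquad k\le\min(m,\log n),\qquad 4^k\le4\gamma^{o(1)}.
\end{equation}
For large $n$ it follows that $P$ has size at most $D$ and that $Y\ge\sqrt n$. By Lemma~\ref{weights}, condition (i) then holds as soon as $m'\ge m$, $H\ge2m^24^k$, and
\begin{equation}\label{need}
2m\,\ell^{m/\phi(q)}\le HY^{k_q}\quad\text{for every prime $\ell$ and every power $q\le m$ of $\ell$.}
\end{equation}
If $k_q=k$, then \eqref{need} is automatic, because $Y^k\ge e^m$.

\begin{proof}[Proof of Theorem~\ref{hasse}]
Only the converse needs proof. Let $w$ be the local solution. For large $n$ there is an odd prime $\ell\le3\log n$ that does not divide $n$. If $\ell\le m$, then $\Phi_\ell\nmid F_\ell$ by \eqref{mod2}, and $F_\ell$ agrees with $w$ at the $\ell$th roots of unity. Hence $\ell^{m/(\ell-1)}\le W_\ell(F_\ell)\le n$. If $\ell>m$, the bound $\ell^{m/(\ell-1)}\le n$ is trivial. So \eqref{sizes} holds with $\gamma=n$.

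Take $P=(x-1)^m\prod_{q\le m}\Phi_q^k$ and $H=2m^24^k=n^{o(1)}$. Then (i) and (iii) hold for large $n$. For each prime $\ell\le m$, consider its largest power $q\le m$. The corresponding $F_q$ are congruent to each other modulo $2(x-1)^m$. The corresponding $J_q$ are pairwise comaximal in $\Z[x]$, by Euclid's algorithm. So the Chinese remainder theorem gives an $F\in\calO(n,m)$ with $F\equiv F_q\pmod{J_q^k}$ for each of these $q$. Then $P$ divides $F-w$, which gives (ii). The Rounding Theorem produces an element of $\calP(n,m)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{sharp} and~\ref{general}]
By Proposition~\ref{necessary}, only existence remains. We treat Theorem~\ref{general} as the case ``$p=1$'' of Theorem~\ref{sharp}, with $T_1=0$ and $\gamma_1=\beta$. It is enough to prove existence when $n$ is large and
\begin{equation}\label{hyp}
n\ge T_p+(\log n)^{c_1}\gamma_p,
\end{equation}
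for a suitable absolute constant $c_1$. Indeed, the stated hypotheses give $n\ge2^c$. If $\log n\le4m$, they imply \eqref{hyp} once $c\ge3c_1$. If $\log n>4m$, then $T_p$ and $\gamma_p$ are at most $m^22^m\le\sqrt n$, and \eqref{hyp} holds for large $n$.

For large $n$ there is an odd prime $\ell\le3\log n$ that does not divide $pn$. It satisfies $\ell^{m/(\ell-1)}=\beta_\ell\le\gamma_p$, so \eqref{sizes} holds with $\gamma=\gamma_p$. Put $H=D^{c_0+3}\gamma_p$, so that $H\ge2m^24^k$. Choose $c_1$ so that \eqref{hyp} gives $\gamma_p\le Y$ and $T_p+p+HD^{c_0}\le n$.

\smallskip\noindent\textit{The modulus.}
For each power $q\le m$ of a prime $\ell$, put
\[
j_q=\min\bigl(k,\lfloor(\kappa_\ell-1)/\phi(q)\rfloor\bigr).
\]
Note that $j_q=0$ when $\ell=p$, and that $(j_q+1)\phi(q)\ge\kappa_\ell$ when $j_q<k$. Define
\[
P_1=\prod_{q\le m}\Phi_q^{j_q},\qquad P_0=(x-1)^mP_1,\qquad P=(x^p-1)P_0.
\]
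The exponents of $P$ are $m'=m+1$ and $k_q=j_q$, except that $k_p=1$ if $p>1$. They satisfy \eqref{monotone}. We check \eqref{need} in the cases that are not automatic.
\begin{itemize}
\item If $\ell\ne p$ and $k_q<k$, then $\ell^{m/\phi(q)}\le\beta_\ell^{k_q+1}\le\gamma_pY^{k_q}$.
\item If $q=p$, then $p^{m/\phi(q)}=\beta_p\le T_p\le n=m^2D^{c_0}Y$.
\item If $q$ is a higher power of $p$, then $p^{m/\phi(q)}\le\beta_p^{1/p}\le\gamma_p$.
\end{itemize}
So (i) holds.

\smallskip\noindent\textit{The integral solution.}
We claim that $P_0$ divides $J_n$ modulo $2$. By the definition of $\kappa_2$, the multiplicity of $x-1$ in $P_0$ modulo $2$ is less than $2^{v_2(n)}$. If $q$ is odd and $j_q>0$, then $\phi(q)<\kappa_\ell$, so $q\mid n$; also $j_q\le m<2^{v_2(n)}$. The claim now follows from \eqref{mod2}. Thus some $F_0\in\calO(n,m)$ is divisible by $P_0$.

Let $F_*\in\calO(n,m)$ have a remainder $\rho$ modulo $x^p-1$ with $p\|\rho\|_\infty=T_p$. Write $F_*-F_0=2(x-1)^mA$. Since $P_1$ and $J_p$ are comaximal in $\Z[x]$, we have $A\equiv P_1A'\pmod{J_p}$ for some $A'\in\Z[x]$. Then $F=F_0+2P_0A'$ lies in $\calO(n,m)$, is divisible by $P_0$, and is congruent to $\rho$ modulo $x^p-1$. Adding an integer multiple of $2P_0J_p$ preserves these properties, and lets us arrange that
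\[
0<F^{[m]}(1)\le2pP_1(1)\le2m4^{mk}.
\]
In particular, $F$ has exact order $m$.

\smallskip\noindent\textit{The fractional solution.}
Let $\nu=\lfloor n/p\rfloor$ and $w=\rho(x)J_\nu(x^p)/\nu$. Then $w\equiv\rho\pmod{x^p-1}$, and
\[
\|w\|_\infty=T_p/(p\nu)\le(T_p+p)/n.
\]
This gives (iii).

For (ii), let $(\zeta,g)$ be a test pair for $P$. If $p>1$ and $\zeta$ has order $p$, then $g$ is constant and $F(\zeta)=w(\zeta)$, so the pair contributes nothing. Otherwise the order $d$ of $\zeta$ is prime to $p$ and at most $m$. On $[p\nu]$ the sequence $w_i\zeta^i$ has period $pd$, and its sum over a period is $\rho(1)J_d(\zeta)=0$. So its partial sums are bounded by $m^2$. The variation of $g$ between $0$ and $n$ is at most $2D^2$, and therefore $w$ contributes at most $m^2(1+2D^2)$. By \eqref{taylor}, $F$ contributes nothing if $\zeta\ne1$, and at most $2m4^{mk}(2D^2/n)^m\le2m$ if $\zeta=1$. The total is less than $H$.

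The Rounding Theorem now gives an LP of length $n$ congruent to $F$ modulo $P$. Since $(x-1)^{m+1}$ divides $P$, it has exact order $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{powers}]
The sequence $t_m$ is $3,6,9,18,27,\dots$. Let $m$ be the largest index with $t_m\le2^a$. Counting odd and even indices separately gives $m=\lfloor a\log_32\rfloor+\lfloor(a-1)\log_32\rfloor$.

Tijdeman \cite{tijdeman} proved that integers $y>z\ge3$ with no prime factors other than $2$ and $3$ satisfy $y-z>z/(\log z)^{c_2}$, for an absolute constant $c_2$. So $2^a-t_m$ and $t_{m+1}-2^a$ are both at least $3^{m/2}/m^{O(1)}$. For $n=2^a$ with $a$ large, the prime $3$ is critical and $\kappa_2\ge2$, so $\gamma_3=5^{m/4}$. As $5^{1/4}<3^{1/2}$, Theorem~\ref{sharp} gives $2^a\in L_m$ and $2^a\notin L_{m+1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
We may assume that $m$ is large. Let $2^v\le2m$ be the least power of $2$ above $m$, and let $n$ be a multiple of it.

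Suppose that $m+1<2^v$. Then $\beta_2\le2^{m/2}<5^{m/4}$. If $3\mid n$, then $\beta\le5^{m/4}$. If $3\nmid n$, then $T_3=t_m$ and $\gamma_3\le5^{m/4}$. Theorems~\ref{sharp} and~\ref{general} give $g_m<t_m+m^c5^{m/4}$. The largest multiple of $2^v$ that is prime to $3$ and at most $t_m-3$ is not in $L_m$, so $g_m\ge t_m-O(m)$.

Suppose that $m+1=2^v$. Even multiples of $2^v$ have $\beta\le3^{m/2}$. Odd multiples have $T_2=2^m$ and $\gamma_2\le3^{m/2}$. Hence $2^m-2^v\le g_m<2^m+m^c3^{m/2}$.
\end{proof}

We turn to symmetry. The next proposition is the inflation promised in \S1.

\begin{prop}\label{inflate}
Let $m$ be sufficiently large, let $p\le2m^{2/5}$ be an odd prime, and write $m=s(p-1)+r$ with $1\le r\le p-1$. If there is a $(p,r)$-pattern of length $h$, then there is an LP of exact order $m$ whose length satisfies $n\equiv h\pmod{2p}$ and $n\le2p^{s+1}-p$.
\end{prop}

\begin{proof}
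Let $M$ be the product of the power of $2$ in $(2m,4m]$ and, for each odd prime $\ell<p$, a power of $\ell$ in $[p,p^2)$. Since $s\gg m^{3/5}$, we have $pM\le4mp^{2p}\le p^s$. So there is a multiple $n$ of $M$ with
\[
n\equiv h\pmod p,\qquad \tfrac54p^{s+1}\le n\le\tfrac74p^{s+1}.
\]
Both $n$ and $h$ are even, so $n\equiv h\pmod{2p}$. Divisibility holds and $p$ is critical. By Lemma~\ref{residues}, the pattern shows that $T_p=p^{s+1}$.

Every prime $\ell<p$ has $\kappa_\ell\ge p$. For $\ell=2$ this is because $\sum_j2^j\lfloor(p-1)/2^j\rfloor\le p^2\le m$. Every prime $\ell>p$ has $\beta_\ell\le\ell^{m/(\ell-1)}\le(p+1)^{m/p}$. Therefore $\gamma_p\le(p+1)^{m/p}$, and
\[
\log\frac{T_p}{\gamma_p}\ge m\Bigl(\frac{\log p}{p-1}-\frac{\log(p+1)}p\Bigr)\ge\frac{m(\log p-1)}{p^2}\gg m^{1/5}.
\]
So $m^c\gamma_p\le T_p/4$ for large $m$, and Theorem~\ref{sharp} applies.
\end{proof}

To use Lemma~\ref{legendre} for every large $m$, we need a suitable prime. This is a standard application of exponential sums.

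\begin{lemma}\label{prime}
For large $m$, each odd residue class modulo $4$ contains a prime $p\le2m^{2/5}$ for which the fractional part of $m/(p-1)$ lies in $(1/3,1/2)$.
\end{lemma}

\begin{proof}
Put $X=m^{2/5}$ and $e(y)=\exp(2\pi iy)$, and let $\Lambda$ be the von Mangoldt function. By Weyl's criterion and the prime number theorem modulo $4$, it suffices to show that, for fixed integers $h\ne0$ and $h'$,
\[
\sum_{X<t\le2X}\Lambda(t)e(\psi(t))=o(X),\qquad\text{where }\psi(t)=\frac{hm}{t-1}+\frac{h't}4.
\]

We use van der Corput's estimate \cite[Thms.~5.9, 5.11, 5.13]{titchmarsh}: if $j\ge2$, $J=2^{j-1}$, and a real function $g$ has $|g^{(j)}|\asymp\lambda$ on an interval of length $O(B)$, then the sum of $e(g(b))$ over that interval is
\[
\ll1+B\lambda^{1/(2J-2)}+B^{1-2/J}\lambda^{-1/(2J-2)}.
\]
Suppose that $|g^{(j)}|\asymp ZB^{-j}$ for $2\le j\le6$, where $B^{1/2}\le Z\le B^5$. Choosing $j$ with $B^{-3/2}\le ZB^{-j}\le B^{-1/2}$, we get the bound $O(B^{1-\delta})$ with an absolute $\delta>0$.

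Vaughan's identity \cite[\S13.4]{IK}, with both parameters equal to $X^{1/3}$, reduces our task to saving a power of $X$ in the sums $\Sigma=\sum x_ay_be(\psi(ab))$. Here $a\asymp A$, $b\asymp B$, the product $ab$ lies in a subinterval of $(X,2X]$, and $|x_a|,|y_b|\le1$. Moreover, either all $y_b=1$ and $B\gg X^{1/3}$, or else $X^{1/3}\ll B\ll X^{2/3}$.

In the first case the bound applies to $g(b)=\psi(ab)$, with $Z=X^{3/2}$. In the second case it applies to $g(b)=\psi(ab)-\psi(a'b)$ for $a\ne a'$, with $Z=X^{3/2}|a-a'|/A\gg X^{5/6}$. This is because the derivative of $a^j/(ab-1)^{j+1}$ with respect to $a$ has size $\asymp A^{-2}B^{-j-1}$. Cauchy's inequality then gives $|\Sigma|^2\ll B(AB+A^2B^{1-\delta})$. In both cases we save a power of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetry}]
For (1), take $p$ from Lemma~\ref{prime} with $(p-1)/2\not\equiv m\pmod2$. Then $(p-1)/3<r<(p-1)/2$. By Lemma~\ref{legendre}, there are $(p,r)$-patterns of length $h=p-1$, and none is $(-1)^m$ symmetric. Proposition~\ref{inflate} gives an LP of exact order $m$ and some length $n$. By Lemma~\ref{descent}, $\calP(n,m)$ has no $(-1)^m$ symmetric element.

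For (2), argue in the same way with $p=41$, $r=4$, and $h=22$, using Lemma~\ref{fortyone}.
\end{proof}

\section{Conclusion and Questions}

Near a threshold, an equipowerful bipartition is forced to have a strong periodic bias, and the possible biases need not be symmetric. This is why the Symmetry Conjecture fails. It also settles a second question in \cite[\S7]{BGPW}, which asks whether finitely many regenerative pairs provide $(-1)^m$ symmetric witnesses for every element of $L_m$. For large $m$ they cannot, since some elements have no such witness.

We have not tried to make $c$ small, and our proofs say nothing about the values of $m$ that are within reach of computation. Several questions remain.
\begin{itemize}
\item What is the least $m$ for which the Symmetry Conjecture fails? By \cite{BGPW} it is at least $9$.
\item From which $a$ onward does Corollary~\ref{powers} hold? The formula is correct for $a=5,6,7$ but not for $a=8$. It would give $m^*(2^{51})=63$.
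\item What is the true size of the error terms in Corollary~\ref{gap}?
\item Is there an asymptotic formula for $|\calP(n,m)|$ that extends that of \cite{FL} down to the thresholds of Theorem~\ref{sharp}?
\end{itemize}

\end{document}
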